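\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vlambda}{{\vec{\lambda}}}
\newcommand{\braket}[1]{{\langle #1 \rangle}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tab}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Cyclic sieving, rotation, and symmetric Littelmann paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cyclic sieving theorem of Fontaine and Kamnitzer counts the minuscule Littelmann paths with a given rotational symmetry. We replace this count by explicit bijections, which also hold for arbitrary dominant weights. When the order of the symmetry exceeds the Coxeter number, the symmetric paths are obtained from closed walks by a simple formula. In types $A$, $B$ and $C$, for every order, they correspond to shorter paths for a Levi subgroup. In particular, we construct a bijection between ribbon tableaux and the rectangular tableaux fixed by a power of promotion. This solves a problem of Rhoades and gives a combinatorial proof of his cyclic sieving theorem.
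\end{abstract}
\maketitle

\section{Introduction}
\subsection{Cyclic sieving and its fixed points}
A cyclic group acting on a finite set exhibits the \textit{cyclic sieving phenomenon} \cite{RSW} when the values of a given polynomial at roots of unity count the fixed points of the group elements. Rhoades \cite{R} found such a polynomial for promotion on rectangular tableaux. Fontaine and Kamnitzer \cite{FK} extended his theorem to rotation of minuscule Littelmann paths, and Westbury \cite{W} treated arbitrary crystals. For the Satake basis in this generality, see \cite{BGL}. These proofs compute the number of fixed points as the trace of a linear operator. They do not say what the fixed points are.

By \cite{LLT}, Rhoades' theorem amounts to the statement that the tableaux with $r$-fold symmetry are as numerous as the $r$-ribbon tableaux of the same shape. He asked for an explicit bijection \cite[Problem 9.4]{R}. Purbhoo \cite{P} explained the equality using Wronskians. For standard tableaux with $d$ rows and $rs$ columns, bijections were found by Purbhoo and Rhee \cite{PR} when $s=1$ and $r\ge d$, by White and Rhee when $r=2$ (see \cite{A}), and by Ahlbach \cite{A} when $r\ge 2d-1$. Ahlbach records the range $3\le r\le 2d-2$ as open. In this paper we solve Rhoades' problem for all rectangles and all $r$, by making the theorem of Fontaine and Kamnitzer bijective.

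\subsection{Symmetric Littelmann paths}
Let $G$ be a simple, simply connected complex group which has a minuscule weight; this excludes only $E_8$, $F_4$ and $G_2$. We write $W$ for its Weyl group, $Q$ for its root lattice and $h$ for its Coxeter number. For a sequence $\vlambda=(\lambda_1,\dots,\lambda_\ell)$ of dominant weights, put $|\vlambda|=\sum\lambda_j$ and let $B(\vlambda)=B(\lambda_1)\otimes\cdots\otimes B(\lambda_\ell)$ be the tensor product of the corresponding crystals. If the $\lambda_j$ are minuscule, its elements are the \textit{minuscule paths} $(\pi_0=0,\pi_1,\dots,\pi_\ell)$ with $\pi_j-\pi_{j-1}\in W\lambda_j$.

Fix $r\ge1$ and put $m=r\ell$. An element of a crystal is \textit{invariant} if it is a connected component by itself. In the minuscule case, the invariant elements of $B(\vlambda)^{\otimes r}$ are the minuscule Littelmann paths of \cite{FK}, namely the dominant paths which end at $0$. Let $X_r(\vlambda)$ be the set of invariant elements fixed by $R^\ell$, where $R$ is rotation. These are the sets counted by the cyclic sieving theorem.

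Write $b^+$ and $b^-$ for the highest and lowest weight elements in the component of $b$. Our first result describes $X_r(\vlambda)$ for large $r$.

\begin{theorem}\label{th:intro1}
Let $r\ge h$ and let $\vlambda$ be a minuscule sequence with $|\vlambda|\in Q$. For $b\in B(\vlambda)$ of weight zero, let $\pi$ be the path $b^{\otimes r}$. Then
$$ b\longmapsto \pi^++\pi^--\pi $$
is a bijection from the weight zero elements of $B(\vlambda)$ to $X_r(\vlambda)$. It takes cyclic shift to rotation, and it extends to all sequences of dominant weights with sum in $Q$. If $r>h$ and $|\vlambda|\notin Q$, then $X_r(\vlambda)$ is empty.
\end{theorem}

The bound $r\ge h$ cannot be lowered. The idea of joining a forward and a backward rectification of a periodic word comes from \cite{PR} and \cite{A}.

\subsection{Levi subgroups}
For smaller $r$, the maximal torus must be replaced by a larger Levi subgroup. Let $G$ be $\SL_n$, $\Spin_{2k+1}$ or $\Sp_{2k}$, and put $n=2k$ in the second case and $n=2k+1$ in the third. Write $n=n_1+\dots+n_r$, with non-negative parts which differ by at most one.

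For $\Spin_{2k+1}$ and $\Sp_{2k}$ we arrange the parts as a palindrome. This is impossible only for $\Sp_{2k}$ with $r$ even, and there we first merge two parts $t$ and $t+1$ into one middle part. Let $L$ be the standard Levi subgroup whose Dynkin diagram omits the nodes numbered by the partial sums of the parts. Define a set of weights $\Lambda_r$ as follows.
\begin{itemize}
\item For $\SL_n$ with $n=rs$, let $\Lambda_r=\{0,\omega_s,\omega_{2s},\dots,\omega_{n-s}\}$.
\item For $\Spin_{2k+1}$ with $r$ even and $r\mid 2k$, let $\Lambda_r=\{0,\omega_k\}$.
\item For $\Sp_{2k}$ with $r$ even, let $\Lambda_r$ consist of the dominant weights of the factor $\Sp_{2t}$ of $L$, extended by zero.
\item In all other cases, let $\Lambda_r=\{0\}$.
\end{itemize}

\begin{theorem}\label{th:intro2}
Let $G$ be of type $A$, $B$ or $C$. For every $r$ and every sequence $\vlambda$ of dominant weights, there is an explicit bijection between $X_r(\vlambda)$ and the set of $L$-highest weight elements of $B(\vlambda)$ with weight in $\Lambda_r$.
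\end{theorem}

In the minuscule case, a Littelmann path of length $r\ell$ with $r$-fold symmetry thus becomes a path of length $\ell$ in the dominant chamber of $L$, with no symmetry condition. For $\SL_n$ the bijection has a short description. We define a version of the cyclage of Lascoux and Sch\"utzenberger \cite{LS} on both sets, and two elements correspond when they pass through the same sequence of highest weights.

\subsection{Conclusion}
Let $\cX$ be the set of semistandard tableaux with $d$ rows, $n$ columns and entries at most $r\ell$ which are fixed by $\partial^\ell$, where $\partial$ is promotion. If $r\mid n$, the $r$-quotient of this rectangle consists of $r$ rectangles of width $n/r$, whose heights sum to $d$ and differ by at most one. If $r\mid d$, the same holds with rows and columns exchanged. Let $\cY$ be the set of $r$-tuples of semistandard tableaux of these shapes with entries at most $\ell$.

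\begin{theorem}\label{th:intro3}
If $r$ divides neither $d$ nor $n$, then $\cX$ is empty. Otherwise there is a unique bijection $\cX\to\cY$ which preserves the multiplicities of $1,\dots,\ell$ and commutes with promotion and with the crystal operators. It is computed by the algorithm in Section \ref{se:algorithm}.
\end{theorem}

Stanton and White \cite{SW} identify $\cY$ with the semistandard $r$-ribbon tableaux of the rectangle, preserving content. Hence Theorem \ref{th:intro3} gives all three bijections requested in \cite[Problem 9.4]{R}. Its proof does not rely on any cyclic sieving theorem. For $\ell\ge2$, it also says that the fixed points of a diagram rotation on a Kirillov--Reshetikhin crystal of $\widehat{\mathfrak{sl}}_{r\ell}$ form a tensor product of Kirillov--Reshetikhin crystals of $\widehat{\mathfrak{sl}}_{\ell}$.

One would like a bijection in every type for every $r$. The cases $r\le 2$ are immediate (see Section \ref{se:traces}). We have not found one in types $D$, $E_6$ and $E_7$ when $3\le r<h$, or when $r=h$ and $|\vlambda|\notin Q$.

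\section{Rotation of crystals}
\subsection{Rotation and the local rule}
A \textit{crystal} means a finite disjoint union of crystals $B(\lambda)$. An \textit{embedding} is an isomorphism onto a union of components. We put $\lambda^*=-w_0\lambda$, and we write $\dom(\beta)$ for the dominant weight in $W\beta$.

Our tensor product corresponds to concatenation of paths \cite{Li}. Thus an initial factor of a highest weight element is highest weight, and a final factor of a lowest weight element is lowest weight. For a node $a$ of the Dynkin diagram, call $\braket{\pi_j,\alpha_a^\vee}$ the $a$-\textit{height} of a minuscule path at time $j$. The operator $f_a$ subtracts $\alpha_a$ from the step after the last minimum of the $a$-height, and $e_a$ adds $\alpha_a$ to the step before the first minimum.

Rotation takes an invariant element $b\otimes c$ of $B\otimes C$ to the invariant element $c^+\otimes b^-$ of $C\otimes B$. It commutes with embeddings of $B$ and of $C$. Rotating every factor of a tensor product in turn gives the identity \cite{FK,W,FPR}. It follows that
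\begin{equation}\label{eq:compose}
\text{rotating $B$ and then $B'$ in $B\otimes B'\otimes C$ is the same as rotating $B\otimes B'$.}
\end{equation}
Indeed, two rotations take $b\otimes b'\otimes c$ to $c^+\otimes b''$ with $b''$ lowest weight, and the third shows that $b''$ lies in the component of $b\otimes b'$.

Given a minuscule path $\pi$ and $i\le j$, let $\gamma(i,j)$ be the highest weight of the component containing the part of $\pi$ between times $i$ and $j$. If $\pi$ has length $m$, then
\begin{equation}\label{eq:highlow}
\pi^+_j=\gamma(0,j),\qquad \pi^-_j=\gamma(j,m)^*-\gamma(0,m)^*.
\end{equation}
For $i<j$ we have van Leeuwen's \textit{local rule} (see \cite{vL1} and \cite[Section 2]{FK}):
\begin{equation}\label{eq:local}
\gamma(i+1,j+1)=\dom\bigl(\gamma(i+1,j)+\gamma(i,j+1)-\gamma(i,j)\bigr).
\end{equation}
In particular, this rule computes the rotation of a minuscule Littelmann path.

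\subsection{Traces}\label{se:traces}
It is useful to consider all crystals at once. The next definition is a set-valued form of the shadows of \cite{PS}.

A \textit{trace} $F$ assigns a finite set $F(B)$ to each crystal, functorially for embeddings, with $F(B\sqcup C)=F(B)\sqcup F(C)$. It comes with bijections $R:F(B\otimes C)\to F(C\otimes B)$ which are natural in $B$ and $C$, satisfy \eqref{eq:compose}, and are the identity if either factor is $B(0)$. We write $F(\lambda)=F(B(\lambda))$. Each element of $F(B)$ lies over one component of $B$.

Since $B(\lambda)$ has no automorphisms, any family of bijections $\Phi_\lambda:F(\lambda)\to F'(\lambda)$ extends uniquely to natural bijections $F(B)\to F'(B)$. We call it an \textit{isomorphism} if it commutes with $R$. Every $B(\lambda)$ embeds in a tensor product of minuscule crystals. By \eqref{eq:compose}, it is therefore enough to check rotation of the first factor in such products. A trace is the disjoint union of its parts over the cosets of $Q$, and we may treat each coset separately.

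We need two examples.
\begin{itemize}
\item Let $X_r(B)$ be the set of invariant elements of $B^{\otimes r}$ fixed by rotation of the first copy of $B$. All $r$ factors of such an element lie in the same component of $B$, so $X_r$ respects disjoint unions. Rotation in $(B\otimes C)^{\otimes r}$ makes it a trace.
\item Let $L$ be a standard Levi subgroup and let $\mu$ be a weight orthogonal to its roots. Let $Y_{L,\mu}(B)$ be the set of $L$-highest weight elements of $B$ of weight $\mu$. These are invariant for the derived group of $L$, and rotation for that group makes $Y_{L,\mu}$ a trace. For the maximal torus $T$, this rotation is $b\otimes c\mapsto c\otimes b$.
\end{itemize}
Note that $X_1=Y_{G,0}$, and that $X_2(\lambda)$ has one element if $\lambda=\lambda^*$ and is empty otherwise.

\section{Splicing periodic paths}
\subsection{Stabilization}
In this section $\vlambda$ is minuscule, $r\ge h$, and $b\in B(\vlambda)$ has weight zero. Extend the path of $b$ periodically to $(\pi_j)_{j\in\Z}$, and define $\gamma(i,j)$ using this path. Put
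$$ \nu_j=\pi_j+\sum_a\varepsilon_a(b)\,\omega_a,\qquad \delta(i,j)=\nu_i^*+\nu_j-\gamma(i,j). $$
Each $\nu_j$ is dominant. For each node $a$, every period contains a time $j$ with $\braket{\nu_j,\alpha_a^\vee}=0$, which we call an $a$-\textit{time}.

The support of an element of $Q$ is the set of nodes whose simple roots occur in it. The support of an element of $W$ is the set of nodes occurring in a reduced word for it.

\begin{lemma}\label{lem:stab}
We have $\delta(i,j)\ge0$, and $\delta(i,j)$ weakly decreases as the interval $[i,j]$ grows. If $u=s_{a_1}\cdots s_{a_k}$ is reduced and there are $a_p$-times $t_p$ with $i\le t_1\le\dots\le t_k\le j$, then $\supp\delta(i,j)\subseteq\supp(u^{-1}w_0)$.
\end{lemma}

\begin{proof}
Each step of a highest weight path is at least the corresponding step of $\pi$, and each step of a lowest weight path is at most that step. With \eqref{eq:highlow}, this gives the monotonicity.

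Let $c$ be the part of $\pi$ over $[i,j]$ and let $c'$ be the lowest weight element of $B(\nu_j^*)$. We draw $c\otimes c'$ so that it ends at $0$. It follows $\nu$ from $\nu_i$ to $\nu_j$ and then goes straight to $0$, so it is a lowest weight element of weight $-\nu_i$. Hence $V(\gamma(i,j))$ occurs in $V(\nu_i^*)\otimes V(\nu_j)$, and $\delta(i,j)\ge0$.

Now apply $e_{a_1}^{\max},\dots,e_{a_k}^{\max}$ in turn to $c\otimes c'$. Before the $p$-th of these we have the extremal element of weight $-s_{a_{p-1}}\cdots s_{a_1}\nu_i$. Since the word is reduced, it is killed by $f_{a_p}$, so its $a_p$-height is non-negative. By induction the path is unchanged from time $t_{p-1}$ onward, so this height vanishes at $t_p$. Thus $e_{a_p}^{\max}$ only changes steps before $t_p$.

We end with an element of weight $\nu_j-u^{-1}\nu_i$ in the component of $c$. Therefore $0\le\delta(i,j)\le u^{-1}\nu_i-w_0\nu_i$, and the right side is supported in $\supp(u^{-1}w_0)$.
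\end{proof}

For $i\le j\le i+m$, we look at the complementary interval and define
$$ \gamma'(i,j)=\gamma(j,i+m)^*,\qquad \delta'(i,j)=\delta(j,i+m)^*=\nu_i^*+\nu_j-\gamma'(i,j). $$
Thus $\delta'(i,j)$ weakly increases as $[i,j]$ grows. The array $\gamma'$ also satisfies \eqref{eq:local}, because that rule commutes with $*$ and is symmetric in the two weights being added. Call two sets of nodes \textit{separated} if they are disjoint and no edge joins them.

\begin{lemma}\label{lem:sep}
\begin{enumerate}
\item If $j\ge i+m-1$, then $\delta(i,j)=0$.
\item If $i<j<i+m$, then $\supp\delta(i+1,j)$ and $\supp\delta'(i,j+1)$ are separated.
\item For each node $a$ there is a time $t$ with $0\le t\le m-\ell$ such that $a$ lies in neither $\supp\delta(0,t)$ nor $\supp\delta'(0,t+\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We recall a fact about a word $\mathbf c$ which uses each simple reflection once. Up to commutations, $\mathbf c^h=\mathbf w\mathbf w^*$, where $\mathbf w$ is a reduced word for $w_0$ and $\mathbf w^*$ is its image under the diagram involution. For bipartite $\mathbf c$ this is \cite[Ch.~V, \S6, Exercise 2]{Bo}. It survives moving the first letter $s$ of $\mathbf c$ to the end, on replacing $\mathbf w=s\mathbf v$ by $\mathbf vs^*$. As the Dynkin diagram is a tree, these moves and commutations connect all such words $\mathbf c$.

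Consider $m$ consecutive times. For each $a$, mark one $a$-time in the first period, together with its translates. Read in order of time, the marks in the first $h$ periods spell $\mathbf c^h$ for some $\mathbf c$. Lemma \ref{lem:stab} applied to $\mathbf w$ gives (1).

For (2), use the times $i+1,\dots,i+m$. Call a letter early if its time is at most $j$, and late otherwise. Commuting the early letters of $\mathbf w$ and of $\mathbf w^*$ to the front gives reduced factorizations $w_0=uv$ and $w_0=v'u'$, with $u,v'$ early and $v,u'$ late. By Lemma \ref{lem:stab},
$$ \supp\delta(i+1,j)\subseteq\supp v,\qquad \supp\delta'(i,j+1)\subseteq\supp v'. $$
Each letter of $v$ comes after each letter of $v'$ in $\mathbf c^h$, but before it in $\mathbf w\mathbf w^*$. The two letters have been commuted, so they are distinct and not adjacent.

For (3), use the times $0,\dots,m-1$ and let $t$ be the time of the last $a$ in $\mathbf w$. The first $a$ in $\mathbf w^*$ has time $t+\ell$. If we cut just after $t$, then $a$ does not occur in $v$. If we cut just before $t+\ell$, then $a$ does not occur in $v'$.
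\end{proof}

\subsection{The spliced path}
For $i\le j\le i+m$, define
$$ \Gamma(i,j)=\nu_i^*+\nu_j-\delta(i,j)-\delta'(i,j). $$
We have $\Gamma=\gamma-\delta'=\gamma'-\delta$. By \eqref{eq:highlow} and Lemma \ref{lem:sep}(1), the row $\Gamma(0,\cdot)$ is the path $\pi^++\pi^--\pi$ of Theorem \ref{th:intro1}. We denote it by $S(b)$. Likewise, the row $\Gamma(i,\cdot)$ is $S$ of the $i$-th cyclic shift of $b$.

\begin{proposition}\label{prop:splice}
Each row of $\Gamma$ is a minuscule Littelmann path, and rotation takes each row to the next. In particular, $S(b)\in X_r(\vlambda)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:sep}(1), $\Gamma(i,i)=\Gamma(i,i+m)=0$. By parts (1) and (2) of that lemma and monotonicity, $\supp\delta(i,j)$ is separated from $\supp\delta'(i,j+1)$, and hence from $\supp\delta'(i,j)$.

We first check dominance. If $a\in\supp\delta'(i,j)$, then $\braket{\delta(i,j),\alpha_a^\vee}=0$, so $\Gamma(i,j)$ and $\gamma'(i,j)$ have the same $a$-height. Otherwise $\braket{\delta'(i,j),\alpha_a^\vee}\le0$, so the $a$-height of $\Gamma(i,j)$ is at least that of $\gamma(i,j)$. In both cases it is non-negative.

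Next we check the steps. Put $\beta=\pi_{j+1}-\pi_j$. The corresponding steps of $\gamma(i,\cdot)$, $\gamma'(i,\cdot)$ and $\Gamma(i,\cdot)$ are $\beta+\eta$, $\beta-\eta'$ and $\beta+\eta-\eta'$, where $\eta$ is supported in $J=\supp\delta(i,j)$ and $\eta'$ in $\supp\delta'(i,j+1)$. The first step comes from $\beta$ by raising operators, so it equals $w\beta$ with $w\in W_J$. The second lies in $W\beta$ by \eqref{eq:highlow}. Since $w$ fixes $\eta'$, the third is $w(\beta-\eta')\in W\beta$.

Finally we check \eqref{eq:local} for $i<j<i+m$. Put $J=\supp\delta(i+1,j)$ and $J'=\supp\delta'(i,j+1)$. At all four entries involved, $\delta$ is supported in $J$ and $\delta'$ in $J'$. Let $\beta$, $\beta'$ and $\bar\beta$ be the arguments of $\dom$ in \eqref{eq:local} for $\gamma$, $\gamma'$ and $\Gamma$. Write
$$ \gamma(i+1,j+1)=\beta+\eta,\qquad \gamma'(i+1,j+1)=\beta'+\eta'. $$
The terms $\nu_i^*+\nu_j$ cancel from these differences. So $\eta$ is supported in $J$, $\eta'$ is supported in $J'$, and $\Gamma(i+1,j+1)=\bar\beta+\eta+\eta'$.

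A weight is made dominant by simple reflections, each adding a positive multiple of a simple root. Hence $\beta+\eta=w\beta$ and $\beta'+\eta'=w'\beta'$ with $w\in W_J$ and $w'\in W_{J'}$. Now $\bar\beta-\beta$ is supported in $J'$ and $\bar\beta+\eta-\beta'$ is supported in $J$. As $J$ and $J'$ are separated, $w'w\bar\beta=\bar\beta+\eta+\eta'$. This weight is dominant, so it is $\dom(\bar\beta)$.
\end{proof}

\begin{lemma}\label{lem:natural}
The map $S$ commutes with isomorphisms between components of tensor products of minuscule crystals.
\end{lemma}

\begin{proof}
Write $\pi^+=y_1\otimes\cdots\otimes y_r$ and $\pi^-=z_1\otimes\cdots\otimes z_r$, with factors in the component of $b$. Choose any expression $z_k=f_{a_N}\cdots f_{a_1}b$. We claim that the $k$-th factor of $S(b)$ is $f_{a_N}\cdots f_{a_1}y_k$. This description involves only the crystal structure, so it proves the lemma.

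It suffices to show that each of these operators acts on the same step when $\pi^+-\pi$ is added to the current path in the $k$-th period. Suppose that $f_a$ acts on the step from time $j$ to time $j+1$. Since $\pi^--\pi=-\delta'(0,\cdot)$, we have $a\in\supp\delta'(0,j+1)$. Up to a constant, $\pi^+-\pi$ is $-\delta(0,\cdot)$. By separation, the $a$-height of $-\delta(0,j')$ is zero for $j'\ge j$.

With $t$ as in Lemma \ref{lem:sep}(3), we have $j+1>t+\ell$. So the whole $k$-th period lies after $t$, and there the $a$-height of $-\delta(0,\cdot)$ is non-negative. Hence the last minimum is still at time $j$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{th:intro1}}
Let $x=S(b)$ and fix a node $a$. The coefficient of $\alpha_a$ in $x_j$ is at most its coefficient in $\nu_0^*+\nu_j$. By Lemma \ref{lem:sep}(3), equality holds for $\ell+1$ consecutive values of $j$. Taking maxima coordinatewise in the basis of simple roots, we obtain
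$$ \pi_j=\max_k x_{j+k\ell}-\max_k x_{k\ell}. $$
So $S$ is injective, and this formula gives its inverse.

For surjectivity we count. Let $V=V(\lambda_1)\otimes\cdots\otimes V(\lambda_\ell)$, with character $\chi$. By \cite[Theorem 1.1]{FK}, the size of $X_r(\vlambda)$ is the absolute value of the trace of the cyclic permutation on $(V^{\otimes r})^G$. This trace is the average of $\chi(g^r)$ over a maximal compact subgroup, which by Weyl's formula is
\begin{equation}\label{eq:count}
\sum_{w\in W}(-1)^{l(w)}\dim V_{(\rho-w\rho)/r}.
\end{equation}
The point $\rho/r$ is interior to an alcove of $W\ltimes Q$, because $0<\braket{\rho,\alpha^\vee}<h$ for all positive roots $\alpha$. So if $|\vlambda|\in Q$, only $w=1$ contributes, and the sum is $\dim V_0$. (For $\SL_n$, Section \ref{se:cyclage} gives a proof of surjectivity without counting.)

Now let $r>h$ and suppose that $(\rho-w\rho)/r$ is a weight. Then an element of the extended affine Weyl group with linear part $w$ fixes $\rho/r$, and so permutes the affine simple coroots. They take the value $1/r$ at this point, except for the affine one, which takes the larger value $(r-h+1)/r$. Hence the element fixes the origin and $w=1$. So \eqref{eq:count} vanishes if $|\vlambda|\notin Q$.

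By Proposition \ref{prop:splice} and Lemma \ref{lem:natural}, $S$ is an isomorphism of traces from $Y_{T,0}$ to the part of $X_r$ over $Q$. This extends it to all dominant weights. \qed

\smallskip
If $r=h-1$, the point $\rho/r$ lies on exactly one wall. For $|\vlambda|\in Q$ the sum \eqref{eq:count} is then $\dim V_0-\dim V_\alpha$ for a root $\alpha$. So the bound in the theorem is sharp.

\section{Cyclage and extension of isomorphisms}
In this section $G=\SL_n$. We will show that the traces of interest are determined by their values on products of two fundamental crystals. For a related uniqueness result about promotion operators, see \cite{BST}.

\subsection{Regions}
Identify $B(\omega_p)$ with the $p$-element subsets of $\{1,\dots,n\}$. A \textit{word} is a tensor product of fundamental crystals, called its \textit{letters}. Its \textit{total weight} is the sum of their highest weights. An element of a word is \textit{straight} if it lies in the component whose highest weight is the total weight.

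The straight components of $B(\omega_p)\otimes B(\omega_q)$ and $B(\omega_q)\otimes B(\omega_p)$ are isomorphic in a unique way. We call this isomorphism a \textit{swap}, and write it as $\beta\otimes\beta'\mapsto\tilde\beta'\otimes\tilde\beta$. It is the jeu de taquin on two columns \cite[Appendix A.5]{Fu}. It matches $\min(p,q)$ elements $i\in\beta$ with partners $j\in\beta'$ satisfying $j\le i$, and $\tilde\beta$ is obtained from $\beta$ by replacing each such $i$ by its partner. Consequently, as weights,
\begin{equation}\label{eq:swap}
\tilde\beta\ge\beta,\quad\text{and if $\tilde\beta=\beta$ then $(\beta,\beta')>0$.}
\end{equation}
Indeed, in the case of equality one of the two subsets contains the other.

\begin{lemma}\label{lem:straight}
Suppose that an element of a word can be reversed by swaps, by moving the first letter to the end, then the new first letter to the end of the others, and so on. Then it is straight. The same holds with left and right exchanged.
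\end{lemma}

\begin{proof}
We may assume that the element is highest weight. Then so is its first letter. By \eqref{eq:swap}, this letter passes the others without changing anything. So the other letters form a highest weight element, and by induction each of them is highest weight. For the mirror statement, use the lowest weight element.
\end{proof}

Fix a trace $F$ and $k\ge2$ labelled letters. Place the letters on the circle $\R/\Z$ at positions $\xi\in\R^k/\R(1,\dots,1)$. The hyperplanes $\xi_p-\xi_q\in\Z$ divide this space into alcoves. An alcove $A$ determines a cyclic order of the letters, with $k$ gaps. A gap $g$ corresponds to a wall of $A$, where it closes, and to the opposite vertex $v_g$, where all other gaps close. Cutting the circle at $g$ gives a word $B_g$. Rotation identifies the $k$ sets $F(B_g)$ with a single set, which we call $F(A)$.

A \textit{state} is a pair $(A,x)$ with $x\in F(A)$. A string of consecutive letters is straight for $x$ if $x$ lies over its straight component. By naturality, this can be tested using any cut outside the string. A wall of $A$ is \textit{open} for $x$ if the two letters which meet there are straight, and \textit{closed} otherwise. Across an open wall, the swap carries $(A,x)$ to a state over the neighbouring alcove. A \textit{region} is a class of states connected by such crossings.

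\begin{lemma}\label{lem:convex}
A region $\Omega$ has at most one state over each alcove. The union $|\Omega|$ of the closures of its alcoves is a convex polyhedron, whose boundary is the union of the closed walls. For $(A,x)\in\Omega$, the vertex $v_g$ is interior to $|\Omega|$ if and only if $B_g$ is straight for $x$.
\end{lemma}

\begin{proof}
The galleries are words in an affine Weyl group of type $A$. If one side of a braid relation crosses only open walls, then so does the other side, with the same result. This is clear for two disjoint swaps. For a relation of length three, it holds because the three letters are straight by Lemma \ref{lem:straight}.

By Tits' solution of the word problem, any gallery can be turned into any minimal gallery with the same ends by braid relations and by deleting immediate reversals. So every minimal gallery between two states of $\Omega$ crosses only open walls and carries one state to the other. This proves the first two statements, since a set of alcoves closed under minimal galleries is an intersection of half-spaces \cite[Chapter 3]{AB}.

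Crossing a wall through $v_g$ is a swap inside $B_g$. If $B_g$ is straight, all such swaps are possible. The converse is Lemma \ref{lem:straight}.
\end{proof}

We call $F$ \textit{confined} if no region contains a line parallel to a coordinate axis. In other words, no letter can travel around the circle forever, in both directions, through open walls while the other letters stay in place.

\begin{proposition}\label{prop:confined}
The traces $X_r$ are confined. So is $Y_{L,\mu}$, if $\mu$ is zero or conjugate to a fundamental weight.
\end{proposition}

\begin{proof}
Suppose that a letter $t$ travels forever, and let $u$ denote the remaining letters.

In $Y_{L,\mu}$, let $t$ move to the right. Its weight does not decrease under swaps, by \eqref{eq:swap}. Nor does it decrease when rotation brings it back to the front, since this applies raising operators of $L$. So its weight is eventually constant. By \eqref{eq:swap}, $t$ then has positive inner product with every other letter, so $(t,\mu)>(t,t)$. But for subsets $\beta,\beta'$ we have
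$$ (\beta,\beta')=|\beta\cap\beta'|-|\beta||\beta'|/n\le|\beta|-|\beta|^2/n=(\beta,\beta), $$
which is a contradiction.

In $X_r$, write the invariant element as $t_1u_1\cdots t_ru_r$, with the cut just before $t_1$. During the $q$-th turn to the right, $t_j$ passes $u_{j+q-1}$, with indices modulo $r$. Keep only the swaps for which $j+q-1\le r$. An omitted swap has no letter in common with any later swap that we keep, so the swaps we keep can be performed on their own. They avoid the cut and lead to $u_1\cdots u_rt_1\cdots t_r$. In the same way, moving to the left leads to $t_1\cdots t_ru_1\cdots u_r$.

Thus the second of these invariant elements is taken to the first by swaps in which every $t_j$ moves to the right past all letters of all the $u_i$. The sum of the weights of the $t_j$ starts dominant, ends antidominant, and never decreases. So it is zero throughout, and no swap changes a letter. By \eqref{eq:swap}, $t_1$ has positive inner product with all letters of the $u_i$. This is impossible, as their weights sum to zero.
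\end{proof}

\subsection{Cyclage}\label{se:cyclage}
Let $\lambda$ be a dominant weight which is neither zero nor fundamental. Write $\lambda=\omega_p+\lambda'$, with $\lambda'$ dominant and $p$ as large as possible. We define \textit{cyclage} to be the injection
$$ F(\lambda)\subseteq F\bigl(B(\omega_p)\otimes B(\lambda')\bigr)\xrightarrow{\ R\ }F\bigl(B(\lambda')\otimes B(\omega_p)\bigr)=\bigsqcup_\nu F(\nu). $$
The weights $\nu$ on the right are distinct, by the Pieri rule, and they satisfy $\nu\le\lambda$. Iterating gives a sequence of dominant weights, the \textit{cyclage sequence} of an element. We stop on reaching zero or a fundamental weight.

\begin{lemma}\label{lem:cyclage}
If $F$ is confined, every cyclage sequence is finite. If moreover $|F(\omega)|\le1$ whenever $\omega$ is zero or fundamental, then an element of $F(\lambda)$ is determined by its cyclage sequence.
\end{lemma}

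\begin{proof}
An infinite sequence would give a periodic point of cyclage in some $F(\nu)$. Realize $B(\nu)$ as the straight component of a word beginning with $B(\omega_p)$. Then cyclage rotates the first letter to the end and swaps it back to the front. So this letter travels forever, which is excluded. The second statement holds because cyclage is injective.
\end{proof}

An isomorphism preserves cyclage sequences. So there is at most one isomorphism from a trace satisfying both hypotheses of the lemma to any other trace.

The lemma also shows directly that the map $S$ of Theorem \ref{th:intro1} is surjective for $\SL_n$. Since $S$ is natural and commutes with $R$, an element lies in its image if its cyclage does. Over $Q$, every cyclage sequence ends at the single element of $X_r(0)$.

\subsection{The extension theorem}
Call a dominant weight \textit{narrow} if it is a sum of at most two fundamental weights. A dominant weight below a narrow one is again narrow.

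\begin{theorem}\label{th:extension}
Let $F$ and $F'$ be confined traces. Suppose we are given bijections $\Phi_\lambda:F(\lambda)\to F'(\lambda)$ for all narrow $\lambda$, which commute with rotation on every $B(\omega_p)\otimes B(\omega_q)$. Then they extend to an isomorphism $F\to F'$.
\end{theorem}

\begin{proof}
We use induction on the dominance order. Suppose that $\Phi_\nu$ is defined for all $\nu<\lambda$, and that $\Phi$ commutes with rotation on all words of total weight less than $\lambda$. We may assume that $\lambda$ is a sum of $k\ge3$ fundamental weights, and we take these as our labelled letters.

If $B_g$ is not straight for a state $(A,x)$, the maps already defined give an element $\Phi_g(x)\in F'(A)$. We claim that
\begin{equation}\label{eq:agree}
\Phi_g(x)=\Phi_{g'}(x)\quad\text{if $v_g$ and $v_{g'}$ lie on a closed wall of $(A,x)$.}
\end{equation}
The two letters meeting at that wall are separated by neither cut, and $x$ lies over a component $B(\nu)$ of their product which is not the straight one. Replace these letters by a word of total weight $\nu$, in which $B(\nu)$ is the straight component. The new cyclic word has total weight less than $\lambda$. So $\Phi$ commutes with the rotation from $g$ to $g'$, which proves \eqref{eq:agree}.

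Let $\Omega$ be a region of $F$ and let $v$ be a vertex of the alcove complex on the boundary of $|\Omega|$. By Lemma \ref{lem:convex}, $\Phi_g$ is defined on every state of $\Omega$ with $v_g=v$, and these states are connected by crossing walls through $v$. By naturality, $\Phi_g$ commutes with these crossings and preserves which walls through $v$ are open. So it sends these states into a single region $\Omega'_v$ of $F'$, which coincides with $\Omega$ near $v$. By \eqref{eq:agree}, $\Omega'_v$ is the same for any two vertices of a closed wall.

The boundary of a convex polyhedron of dimension $k-1\ge2$ is non-empty and connected, unless the polyhedron is the whole space or the slab between two parallel hyperplanes. A slab bounded by hyperplanes $\xi_p-\xi_q=\mathrm{const}$ contains a line parallel to a third coordinate axis. Since $F$ is confined, both exceptions are excluded. Hence $\Omega'=\Omega'_v$ does not depend on $v$.

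The same construction, using the inverse maps, takes $\Omega'$ back to $\Omega$. Thus $\Omega\mapsto\Omega'$ is a bijection between regions. Corresponding regions share an alcove and have the same closed walls, so $|\Omega|=|\Omega'|$.

Send each state of $\Omega$ to the state of $\Omega'$ over the same alcove. This gives bijections $F(A)\to F'(A)$ which commute with crossings and with translation by $\Z^k$, and which agree with $\Phi_g$ wherever the latter is defined. By Lemma \ref{lem:convex}, they preserve straightness of $B_g$. So they restrict to a bijection $\Phi_\lambda:F(\lambda)\to F'(\lambda)$.

This bijection does not depend on $A$ or $g$. Indeed, all vertices are translates of one another, and the alcoves around an interior vertex are related by swaps, which induce the identity of $B(\lambda)$. Therefore, for every cut $g$, the natural map $\Phi:F(B_g)\to F'(B_g)$ is our one bijection $F(A)\to F'(A)$. This says that $\Phi$ commutes with rotation on all words of total weight $\lambda$.
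\end{proof}

\section{The case of $\SL_n$}
\subsection{Two readings of a tableau}
Consider a semistandard tableau of a skew shape, drawn in $d$ rows and $n$ columns, with content $(p_1,\dots,p_\ell)$. Recording the columns which contain each entry gives an element of the $\SL_n$-crystal $\bigotimes_iB(\omega_{p_i})$, where $\omega_0=\omega_n=0$. Recording the rows gives an element of the $\SL_d$-crystal $\bigotimes_iB(p_i\omega_1)$.

Let $\se_i$ and $\sff_i$ be the usual crystal operators on tableaux, which act on the entries $i$ and $i+1$. Both readings have the following standard properties (see \cite{Sh,vL2} and \cite[Section 2.2]{FK}).
\begin{itemize}
\item For a rectangular shape, the reading is a bijection onto the invariant elements, and it takes promotion to rotation.
\item The operators $\se_i,\sff_i$ act by isomorphisms between components of the product of the $i$-th and $(i+1)$-st factors.
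\item The components of the full tensor products are indexed by tableaux of straight shape, and the reading of a tableau lies in the component indexed by its rectification. Hence, for fixed $\sum p_i$, isomorphic components are connected by the $\se_i$ and $\sff_i$.
\end{itemize}

Thus both readings identify $\cX$ with values of $X_r$. Here $\se_i$ acts on $\cX$ as $\se_i\se_{i+\ell}\cdots\se_{i+(r-1)\ell}$, for $1\le i<\ell$.

We regard an $r$-tuple of tableaux of shapes $d_j\times n_j$ as one skew tableau, by placing the rectangles corner to corner from southwest to northeast. Promotion acts on each rectangle. The column reading identifies these tuples with values of $Y_{L,\mu}$, where $L$ has blocks $n_1,\dots,n_r$ and $\mu=(d_1^{n_1},\dots,d_r^{n_r})$. The row reading does the same with blocks $d_r,\dots,d_1$ and weight $(n_r^{d_r},\dots,n_1^{d_1})$.

Call a bijection $\cX\to\cY$ \textit{compatible} if it preserves the multiplicities of $1,\dots,\ell$ and commutes with $\partial$, $\se_i$ and $\sff_i$. By the properties above, in either reading, a compatible bijection is the same as a family of bijections $\Phi_\lambda$, for the weights $\lambda$ which occur, commuting with rotation on the tensor products which occur. This allows us to pass between $\SL_d$ and $\SL_n$.

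\subsection{The isomorphism of traces}
Let $L$ and $\Lambda_r$ be as in the introduction, and put $Y_r=\bigsqcup_{\mu\in\Lambda_r}Y_{L,\mu}$. When $r\mid n$, we allow each $\mu\in\Lambda_r$ to be replaced by any rearrangement of its $r$ blocks. The following is a precise version of Theorem \ref{th:intro2} for $\SL_n$.

\begin{theorem}\label{th:typeA}
For $G=\SL_n$ there is a unique isomorphism of traces $X_r\to Y_r$. It sends an element of $X_r(\lambda)$ to the element of $Y_r(\lambda)$ with the same cyclage sequence.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:confined} and Lemma \ref{lem:cyclage}, we only need to prove existence.

\textit{Step 1: $n=rs$.} Both traces are empty on $B(\omega_p)\otimes B(\omega_q)$ unless $p+q=ds$ for some $0\le d\le2r$. In that case, the column reading identifies their values with subsets of $\cX$ and $\cY$ for the $d\times n$ rectangle and $\ell=2$.

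Suppose that $d\le r$. Then an element of $\cY$ consists of $d$ separate rows of length $s$. In the row reading, it is just an element of weight zero in the $\SL_d$-crystal $B(p\omega_1)\otimes B(q\omega_1)$. The Coxeter number of $\SL_d$ is $d\le r$, so Theorem \ref{th:intro1} gives a compatible bijection $\cX\to\cY$. (For $d\le1$, both sets have one element of each content.) In the column reading, we obtain bijections $\Phi_\lambda$ which commute with rotation on all $B(\omega_p)\otimes B(\omega_q)$ with $p+q=ds$.

The diagram automorphism of $\SL_n$ preserves $X_r$, takes $Y_{L,\mu}$ to $Y_{L,\mu^*}$, and replaces $d$ by $2r-d$. So we also obtain such bijections for $d>r$. A narrow weight arises from more than one value of $d$ only if it is zero or fundamental. Then $Y_r(\lambda)$ has one element, so there is no conflict. Theorem \ref{th:extension} now gives the isomorphism.

\textit{Step 2: $r\nmid n$, weights in $Q$.} For each $s\ge1$, apply Step 1 to $\SL_{rs}$. By the column reading, it gives a compatible bijection for the rectangle with $n$ rows and $rs$ columns. We may choose the rectangles of $\cY$ to have heights $n_r,\dots,n_1$. Take $\ell=ns$ and use the row reading. We obtain bijections $\Phi^s_\lambda:X_r(\lambda)\to Y_{L,0}(\lambda)$ for $\SL_n$, defined for all $\lambda$ occurring in $B(\omega_1)^{\otimes ns}$, which commute with rotation on this crystal.

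For such $\lambda=\omega_p+\lambda'$, the crystal $B(\omega_p)\otimes B(\lambda')$ embeds factor by factor in $B(\omega_1)^{\otimes p}\otimes B(\omega_1)^{\otimes(ns-p)}$. So $\Phi^s_\lambda$ preserves cyclage sequences, and by Lemma \ref{lem:cyclage} it does not depend on $s$. Every word with total weight in $Q$ embeds in the same way for large $s$. Hence these maps form an isomorphism over $Q$.

\textit{Step 3: $r\nmid n$, weights outside $Q$.} We must show that $X_r(\lambda)$ is empty. By Lemma \ref{lem:cyclage}, it suffices to treat $\lambda=\omega_p$. An element of $X_r(\omega_p)$ is a $d\times n$ tableau with entries at most $r$ which is fixed by $\partial$, where $dn=rp$. In particular $0<d<r$.

Its Gelfand--Tsetlin pattern is an order-preserving labelling of the product of chains $[d]\times[r-d]$. Adjoin a least element labelled $0$ and a greatest element labelled $n$. Promotion is a product of Bender--Knuth involutions, in which each original label is reflected exactly once within the interval allowed by its neighbours. So in a fixed tableau, each of these labels is the midpoint of its interval.

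Let $\epsilon$ be the least difference of labels along a covering relation. By the midpoint property, a covering relation with difference $\epsilon$ extends upward and downward to a maximal chain with all differences equal to $\epsilon$. Such a chain has $r$ steps. Thus $n=r\epsilon$, a contradiction.
\end{proof}

\subsection{Combinatorial implication}\label{se:algorithm}
We can now prove Theorem \ref{th:intro3}. In the column reading, an element of $\cX$ has total weight in $Q$ exactly when $r\mid d$. So Theorem \ref{th:typeA} shows that $\cX$ is empty if $r$ divides neither $d$ nor $n$, and otherwise it gives a compatible bijection $\Phi:\cX\to\cY$.

The following algorithm computes $\Phi(T)$. Let $T_{\le\ell}$ be the subtableau of $T\in\cX$ formed by the entries at most $\ell$.
\begin{enumerate}
\item Apply operators $\se_i$ to $T$ until each row $i$ of $T_{\le\ell}$ contains only the entry $i$.
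\item Let $k$ be the number of rows of $T_{\le\ell}$ of length $n$. If $T_{\le\ell}$ has more than $k+1$ rows, apply $\partial^{k+1}$ and return to (1).
\item Otherwise, take the unique element of $\cY$ with the same content as $T_{\le\ell}$. Apply to it the inverses of all the operators used, in reverse order.
\end{enumerate}
In the column reading, one pass through (1) and (2) is one cyclage. So the algorithm stops by Lemma \ref{lem:cyclage}. It stops over a crystal $B(0)$ or $B(\omega_p)$, where $Y_r$ has one element. Any compatible bijection must agree with its output, which proves uniqueness. \qed

\smallskip
For example, take $d=3$, $n=4$, $r=3$ and $\ell=2$. The quotient consists of three rows, of lengths $2,1,1$. We compute
$$ T=\tab{1&1&2&4\\2&3&3&5\\4&5&6&6}\xrightarrow{\se_1}\tab{1&1&1&3\\2&3&3&5\\4&5&5&6}\xrightarrow{\partial}\tab{1&2&2&2\\3&4&4&4\\5&6&6&6}\xrightarrow{\se_1^3}\tab{1&1&1&1\\3&3&3&3\\5&5&5&5}, $$
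and then undo these steps:
$$ (11,1,1)\xrightarrow{\sff_1^3}(12,2,2)\xrightarrow{\partial^{-1}}(12,1,1)\xrightarrow{\sff_1}(12,1,2)=\Phi(T). $$

\section{Types $B$ and $C$}
\subsection{Folding}
Let $G$ be $\Spin_{2k+1}$ or $\Sp_{2k}$, with $n$ as in the introduction. Let $\theta$ be the diagram automorphism of $\SL_n$. The weights of $G$ are identified with the $\theta$-fixed weights of $\SL_n$, by sending $\omega_i$ to the sum over the $\theta$-orbit of $\omega_i$.

We use the following theorem of Naito and Sagaki \cite{NS}. If $\lambda$ is fixed by $\theta$, then the $\theta$-fixed paths in the $\SL_n$-crystal $B(\lambda)$ form the $G$-crystal of highest weight $\lambda$, compatibly with concatenation. Its $i$-th raising operator is $e_ie_{n-i}$ for $i<k$. The last one is $e_k$ if $n=2k$ and $e_ke_{k+1}^2e_k$ if $n=2k+1$. It kills a fixed path exactly when the corresponding operators of $\SL_n$ do. The same statements hold for lowering operators.

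Hence $b^+$ and $b^-$ are the same for the two groups when $b$ is fixed, and so is rotation. Therefore the set $X_r(\vlambda)$ for $G$ is the set of $\theta$-fixed elements of the set $X_r(\vlambda)$ for $\SL_n$.

\subsection{Completion of the proof of Theorem \ref{th:intro2}}
Suppose first that $(n_1,\dots,n_r)$ is a palindrome. Then $\theta$ acts on the trace $Y_r$ of $\SL_n$. By uniqueness, the isomorphism of Theorem \ref{th:typeA} commutes with $\theta$, so it restricts to a bijection between the fixed elements. The only weights in the set $\Lambda_r$ for $\SL_n$ which are fixed by $\theta$ are $0$ and, when $r$ is even and divides $n=2k$, the weight $\omega_k$. This gives the theorem in these cases.

There remains $\Sp_{2k}$ with $r$ even. Now $r\nmid n$, so $X_r\cong Y_{L,0}$ for $\SL_n$, where $L$ has middle blocks of sizes $t$ and $t+1$ and its other blocks form a palindrome. Merging the middle blocks gives a $\theta$-stable Levi subgroup $M$, with derived group $M_1\times\SL_{2t+1}$. For an $\SL_n$-crystal $B$, let $B'$ be the set of elements which are invariant for $M_1$ and whose weight lies in the span of the roots of $\SL_{2t+1}$. It is an $\SL_{2t+1}$-crystal.

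Any trace $F$ for $\SL_{2t+1}$ gives a trace $B\mapsto F(B')$ for $\SL_n$. To define its rotation, write each $M$-component of the two tensor factors as the product of an $M_1$-crystal and an $\SL_{2t+1}$-crystal. Then use rotation of invariant elements on the first parts and the rotation of $F$ on the second parts. This construction preserves isomorphisms.

Applied to the trace $Y_2$ of $\SL_{2t+1}$, the construction gives $Y_{L,0}$. By Theorem \ref{th:typeA} for $\SL_{2t+1}$ and $r=2$, it follows that $X_r$ is isomorphic to the trace $B\mapsto X_2(B')$. The automorphism $\theta$ acts on the latter trace, and by uniqueness the isomorphism commutes with $\theta$.

Finally, $X_2(B')$ is the set of highest weight elements of $B'$ whose weight is self-dual. Its $\theta$-fixed elements are the elements of the $\Sp_{2k}$-crystal which are highest weight for the Levi subgroup corresponding to $M$ and whose weight is a dominant weight of $\Sp_{2t}$, extended by zero. This is the set in Theorem \ref{th:intro2}. \qed

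\end{document}
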